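\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Degree bounds of optimal order for toric envelopes]{Degree bounds of optimal order for toric envelopes of linear algebraic groups}
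\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrushovski's algorithm for differential Galois groups starts by replacing an unknown algebraic subgroup of $\GL_n(C)$ with a larger group whose equations have degree bounded in terms of $n$. Amzallag, Minchenko, and Pogudin showed that multiplying by a suitable torus gives such a group, a \emph{toric envelope}, of degree at most $(4n)^{3n^2}$. This number was also their bound for the degrees of the equations.

We construct a toric envelope defined by equations of degree at most $1000n$, and we show that degree $n-1$ can be necessary. As a variety, the same envelope has degree at most $2^{n^2/2+o(n^2)}$, while $(\pi/2)^{n^2/2+o(n^2)}$ can be necessary. For reductive groups and large $n$, we find the best possible degree bound exactly: it is the degree of $\SO_n$.
\end{abstract}

\maketitle

\section{Introduction}

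\subsection{Representing linear algebraic groups by equations}
Let $C$ be an algebraically closed field of characteristic zero. When an algorithm stores an algebraic group $G\subset\GL_n(C)$ as a system of polynomial equations, two numbers measure the cost: the degree of the equations and the degree of $G$ as a variety. The second number bounds the first~\cite{Heintz}. Neither is bounded in terms of $n$, as groups of roots of unity show. Both become bounded if one is allowed to multiply $G$ by a torus. We show that the two numbers then grow at very different rates, namely $\Theta(n)$ and $2^{\Theta(n^2)}$.

\subsection{Hrushovski's algorithm}
The algorithm of~\cite{Hrushovski} computes the Galois group $G$ of a linear differential equation of order $n$ over $C(t)$. It first finds a \emph{proto-Galois group}, that is, a group $H\supset G$ such that $G^\circ$ is cut out of $H^\circ$ by characters. The equations of $H$ are found by undetermined coefficients, so one needs an a priori bound $d(n)$ for their degrees. The same idea is used for computing Zariski closures of finitely generated matrix groups~\cite{NPSSW}.

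Hrushovski proved that $d(n)$ exists. Feng~\cite{Feng} gave a quintuply exponential value, and Sun~\cite{Sun} obtained a related bound. Amzallag, Minchenko, and Pogudin~\cite{AMP} introduced toric envelopes, which are proto-Galois groups of the form $T\cdot G$ for a torus $T$. They proved that there is always one of degree at most $(4n)^{3n^2}$, so that $d(n)=(4n)^{3n^2}$ is admissible. They also gave an example that requires an envelope of degree $n!$. To our knowledge, these have remained the best general bounds.

\subsection{Summary of the main results}
Let $d(n)$ be the least number such that every algebraic subgroup of $\GL_n(C)$ has a toric envelope defined by equations of degree at most $d(n)$. Define $D(n)$ in the same way for the degree as a variety, and $D_{\mathrm{red}}(n)$ by allowing only reductive subgroups. We prove that
\begin{gather*}
n-1\leqslant d(n)\leqslant 1000n,\\
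(\pi/2)^{n^2/2-O(n)}\leqslant D(n)\leqslant 2^{n^2/2+O(n^{3/2}\log n)},\\
D_{\mathrm{red}}(n)=\deg\SO_n\quad\text{for all large }n.
\end{gather*}
The upper bounds depend on the classification of finite simple groups, through the results cited in Lemma~\ref{lem:simple}.

\subsection{Outline of the approach}
\mbox{}
\step{Divide.} As in~\cite{AMP}, we take a Levi decomposition and enlarge the reductive part. We enlarge it by a torus that is maximal among those it normalizes and that fix its quadratic tensor invariants (Section~\ref{sub:aux}). Call the result $L$. The comparison of groups through invariants of small degree is familiar from Larsen's conjecture~\cite{GT}.

\step{Conquer (equations).} We construct a function of degree $O(n)$ in the entries of $g$ and $g^{-1}$ that vanishes on every component of $L$ except $L^\circ$. For primitive groups (Section~\ref{sub:primitive}), we use the standard structure theory, as in~\cite{Collins}, and the Burnside--Brauer argument~\cite{Brauer}. The general case then reduces to finding short vectors in a lattice (Section~\ref{sub:saturated}).

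\step{Conquer (degree).} Only the classical factors of large rank contribute much to $\deg L$ (Section~\ref{sub:reductive}). For the unipotent radical, we replace the equations $Y=\exp X$ of~\cite{AMP} by the quadratic equations $XY=YX$, after a perturbation (Section~\ref{sub:product}).

\step{Combine.} The function above forces $L$ to be determined by its invariants of degree $O(n)$, and it bounds the number of components. Putting the unipotent radical back only requires equations of degree $n$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} gives the definitions and the examples behind the lower bounds. The theorems are stated in Section~\ref{sec:main} and applied to Hrushovski's algorithm in Section~\ref{sec:proto}. Section~\ref{sec:ingr} develops the tools, and Sections~\ref{sec:pf1}--\ref{sec:pf3} complete the proofs.

\section{Preliminaries}\label{sec:prelim}

All groups are linear algebraic groups over $C$. Reductive groups need not be connected. We write $G^\circ$ for the identity component of $G$, and $Z_n$ for the group of scalar matrices in $\GL_n=\GL_n(C)$.

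\begin{definition}[\cite{AMP}]
An algebraic group $H\subset\GL_n$ is a \emph{toric envelope} of $G\subset\GL_n$ if $H=T\cdot G$ for some torus $T\subset\GL_n$. A subvariety of $\GL_n$ is \emph{bounded by $d$} if it is the zero set in $\GL_n$ of polynomials of degree at most $d$ in the matrix entries.
\end{definition}

The \emph{degree} of a locally closed subset of an affine space is the sum of the degrees of the irreducible components of its closure. Thus $\deg G=[G:G^\circ]\deg G^\circ$. Degree is multiplicative on products, does not increase under linear maps, and satisfies B\'ezout's inequality $\deg(X\cap Y)\leqslant\deg X\deg Y$; see~\cite{Heintz}.

The next fact is part of~\cite[Lemma~5.2]{AMP}. We include a short proof.

\begin{lemma}\label{lem:unip}
If $H$ is a toric envelope of $G$, then every unipotent element of $H$ lies in $G$.
\end{lemma}

\begin{proof}
As a variety, $H/G\cong T/(T\cap G)$ is a torus. A unipotent element $\neq1$ lies in a subgroup isomorphic to $(C,+)$, and every morphism from the affine line to a torus is constant.
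\end{proof}

\begin{example}\label{ex:jordan}
Let $J$ be a nilpotent Jordan block of size $n\geqslant2$, and let $A$ be the commutative unipotent group of all matrices $g=1+a_1J+\dots+a_{n-1}J^{n-1}$. The coefficient of $J^{n-1}$ in $\log g$ is a homomorphism $A\to(C,+)$. Let $G$ be its kernel. This coefficient is a polynomial of degree $n-1$ of the form $a_{n-1}+p(a_1,\dots,a_{n-2})$, so it is irreducible. Hence a polynomial of smaller degree that vanishes on $G$ vanishes on $A$. By Lemma~\ref{lem:unip}, no toric envelope of $G$ is bounded by a number less than $n-1$.
\end{example}

\begin{example}\label{ex:orth}
Let $K$ be $\Or_n$ or $\Sp_n$, with $n\geqslant3$. The normalizer of $K^\circ$ in $\GL_n$ is the cone $Z_nK$. The variety $K$ is closed in the space of matrices, avoids the origin, and meets each line of this cone in two points. Projection from the origin gives
\begin{equation}\label{eq:cone}
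\deg (Z_nK)=\tfrac12\deg K.
\end{equation}
Let $H$ be a toric envelope of $\Or_n$. By Lemma~\ref{lem:unip}, the unipotent elements of $H$ generate $\SO_n$, so $H$ normalizes $\SO_n$. Since $H=H^\circ\Or_n$, it is $\Or_n$ or $Z_n\Or_n$. So the least degree of a toric envelope of $\Or_n$ is $\deg\SO_n$.
\end{example}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:eq}
Every algebraic group $G\subset\GL_n(C)$ has a toric envelope $H$ that is bounded by $1000n$.
\end{theorem}

\begin{theorem}\label{thm:deg}
There is an absolute constant $c$ such that the envelope $H$ in Theorem~\ref{thm:eq} can be chosen to satisfy also
\[
\deg H\leqslant 2^{n^2/2+cn^{3/2}\log n}.
\]
\end{theorem}

\begin{theorem}\label{thm:red}
For all sufficiently large $n$, every reductive group $G\subset\GL_n(C)$ has a toric envelope of degree at most
\[
\deg\SO_n=2^{n-1}\det\left(\binom{2n-2i-2j}{n-2i}\right)_{1\leqslant i,j\leqslant\lfloor n/2\rfloor}.
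\]
\end{theorem}

The formula for $\deg\SO_n$ is due to Brandt, Bruce, Brysiewicz, Krone, and Robeva~\cite{BBBKR}.

\begin{remark}
By Example~\ref{ex:jordan}, Theorem~\ref{thm:eq} is optimal up to the constant factor. By Example~\ref{ex:orth}, Theorem~\ref{thm:red} is exactly optimal. Lemma~\ref{lem:SO} gives $\deg\SO_n=(\pi/2)^{n^2/2+O(n)}$, so the exponent in Theorem~\ref{thm:deg} is optimal up to a factor $\log2/\log(\pi/2)+o(1)$, which is about $1.53$.
\end{remark}

\begin{remark}
We expect Theorem~\ref{thm:red} to hold for nonreductive groups too, but we have not proved this. The loss occurs in Lemma~\ref{lem:LUdeg}. We have not optimized the constant $1000$. For $n=2,3$, the bounds $6$ and $360$ of~\cite{AMP} are smaller than ours.
\end{remark}

\section{Application to Hrushovski's algorithm}\label{sec:proto}

Let $(H^\circ)^t$ be the common kernel of the characters of $H^\circ$. It is the subgroup generated by the unipotent elements of $H$.

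\begin{definition}[\cite{Feng}]
A \emph{proto-Galois group} of $G\subset\GL_n$ is an algebraic group $H\subset\GL_n$ with $(H^\circ)^t\unlhd G^\circ\subset G\subset H$.
\end{definition}

\begin{corollary}
Every algebraic subgroup of $\GL_n(C)$ has a proto-Galois group bounded by $1000n$. No number less than $n-1$ has this property.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:unip}, toric envelopes are proto-Galois groups (this is~\cite[Lemma~4.2]{AMP}), so Theorem~\ref{thm:eq} gives the first claim. In Example~\ref{ex:jordan}, a group $H\supset G$ bounded by less than $n-1$ contains $A$, so $(H^\circ)^t\not\subset G$.
\end{proof}

Thus the equations sought in the first step of the algorithm have $e^{O(n\log n)}$ unknown coefficients each. The bound of~\cite{AMP} gives $e^{O(n^4\log n)}$.

\section{Proof ingredients}\label{sec:ingr}

\begin{notation}
Put $V=C^n$, and let $\GL(V)$ act on $E=\End V$ by conjugation.
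\begin{itemize}[leftmargin=6mm]
\item $Z(M)$ is the center of a group $M$.
\item For $L\subset\GL(V)$ and $d\geqslant1$, the group $L^{[d]}$ consists of all $g\in\GL(V)$ that fix every $L$-invariant vector of $E^{\otimes d}$.
\item $\mathcal F_d$ is the space of matrix coefficients of $E^{\otimes d}$, that is, the span of the functions $g\mapsto\xi(g\cdot a)$ with $a\in E^{\otimes d}$ and $\xi\in(E^{\otimes d})^*$. It is stable under translations, and $1\in\mathcal F_d\subset\mathcal F_{d+1}$ and $\mathcal F_d\mathcal F_e\subset\mathcal F_{d+e}$. If a subgroup $M$ preserves a subspace $B\subset E$, then the matrix coefficients of the $M$-module $B^{\otimes d}$ extend to elements of $\mathcal F_d$. We use such extensions without comment.
\item For groups $M\subset L\subset\GL(V)$, a function $f$ \emph{separates $M$ in $L$} if $f(1)\ne0$ and $f$ vanishes on $L\setminus M$. Let $\sigma(L,M)$ be the least $d$ for which $\mathcal F_d$ contains such a function, and put $\sigma(L)=\sigma(L,L^\circ)$. Multiplying functions gives $\sigma(L,M')\leqslant\sigma(L,M)+\sigma(M,M')$. Since scalars act trivially on $E$, we use the same notation for subgroups of $\PGL(V)$.
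\end{itemize}
\end{notation}

\subsection{Auxiliary lemmas}\label{sub:aux}

\begin{lemma}\label{lem:closure}
Let $L\subset\GL(V)$ be reductive.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L^{[d]}$ is bounded by $d$, and $L\subset L^{[d+1]}\subset L^{[d]}$. If $M\subset L$, then $M^{[d]}\subset L^{[d]}$. If $L\subset K\subset L^{[d]}$, then $K^{[d]}=L^{[d]}$.
\item $L^{[d]}$ lies in the linear span of $L$ and is reductive.
\item If $f\in\mathcal F_d$ vanishes on $L$, then it vanishes on $L^{[2d]}$. In particular, $L^{[2]}$ preserves every $L$-submodule of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element $g$ fixes $a\in E^{\otimes d}=\End(V^{\otimes d})$ if and only if $g^{\otimes d}a=ag^{\otimes d}$, and if and only if it fixes $a\otimes1$. The rest follows from the definition.

(b) The first claim is the double centralizer theorem. It shows that $L^{[d]}$ and $L$ have the same invariant subspaces in $V$. So $V$ is a faithful completely reducible $L^{[d]}$-module.

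(c) We have $E^{\otimes2d}\cong\End(E^{\otimes d})$. By the double centralizer theorem, each element of $L^{[2d]}$ acts on $E^{\otimes d}$ as a linear combination of elements of $L$.
\end{proof}

\begin{definition}
A reductive group $L\subset\GL(V)$ is \emph{saturated} if it contains every torus of $L^{[2]}$ that it normalizes.
\end{definition}

A saturated group $L$ contains $Z_n$. By Lemma~\ref{lem:closure}(a), every reductive group between $L$ and $L^{[2]}$ is saturated too.

\begin{lemma}\label{lem:exist}
Every reductive group $G_0\subset\GL(V)$ normalizes a torus $T\subset G_0^{[2]}$ such that $TG_0$ is saturated.
\end{lemma}

\begin{proof}
Among the tori of $G_0^{[2]}$ normalized by $G_0$, let $T$ have the largest dimension. Then $L=TG_0$ is reductive and $L^{[2]}=G_0^{[2]}$. If $L$ normalizes a torus $T'\subset L^{[2]}$, then the connected group $T$ centralizes $T'$. So $TT'$ is a torus normalized by $G_0$, and $T'\subset T$.
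\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $L$ be saturated, and let $M\unlhd L$ satisfy $L^\circ\subset M=L^\circ Z(M)$. Then $(M^{[2]})^\circ=L^\circ$. In particular, this holds for $M=L^\circ$.
\end{lemma}

\begin{proof}
The group $K=(M^{[2]})^\circ$ is reductive, lies in $L^{[2]}$, and is normalized by $L$. So the torus $Z(K)^\circ$ lies in $L^\circ$. By Lemma~\ref{lem:closure}(c), $\Lie L$ is an ideal of $\Lie K$. Therefore $\Lie K=\Lie L\oplus\mathfrak a$ for a semisimple ideal $\mathfrak a$, which commutes with $L^\circ$. By Lemma~\ref{lem:closure}(b), $\mathfrak a$ lies in the span of $M$, so it also commutes with $Z(M)$. Hence it commutes with the span of $M$, and thus with itself. So $\mathfrak a=0$.
\end{proof}

\begin{lemma}\label{lem:subdirect}
Let $M$ be reductive, and let $\rho_i\colon M\to P_i$ be surjective homomorphisms onto connected groups, with trivial common kernel. Then $M=M^\circ Z(M)$.
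\end{lemma}

\begin{proof}
Let $\mathfrak b_i$ be the sum of the simple ideals of $\Lie M$ that are not killed by $d\rho_i$. It is $M$-stable and $d\rho_i$ is injective on it, so $\ker\rho_i$ acts trivially on it. Since $M=M^\circ\ker\rho_i$, the group $M$ acts on $\mathfrak b_i$ by inner automorphisms. Every simple ideal lies in some $\mathfrak b_i$. So each component of $M$ contains an element $g$ that acts trivially on all simple ideals. Then $\rho_i(g)$ is central in the connected reductive group $P_i$ for all $i$, and $g\in Z(M)$.
\end{proof}

For a semisimple Lie algebra $\mathfrak s$, let $V_\lambda$ be the irreducible module with extremal weight $\lambda$. Let $\hgt\lambda$ be the sum of the coefficients of $\lambda$ in the basis of simple roots. We use three known facts, in which $\lambda$ is dominant.
\begin{enumerate}[label=\textbf{(L\arabic*)}]
\item\label{L:dim} $2\hgt\lambda\leqslant\dim V_\lambda-1$, by restriction to a principal $\mathfrak{sl}_2$.
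\item\label{L:PRV} For elements $w_1,\dots,w_h$ of the Weyl group, $V_{w_1\lambda+\dots+w_h\lambda}$ occurs in $V_\lambda^{\otimes h}$. This follows by induction from the PRV theorem~\cite{Kumar,Mathieu}.
\item\label{L:Kostant} If $\mathfrak s$ is simple and $\lambda$ is in the root lattice, then $V_\lambda$ occurs in $\mathfrak s^{\otimes\hgt\lambda}$. Indeed, $\hgt\lambda$ is its largest generalized exponent~\cite[\S5]{Kostant}.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
Let $W_1,\dots,W_k$ be irreducible $\mathfrak s$-modules with highest weights $\lambda_i$. Let $m_i\geqslant0$ be integers such that $\mu=\sum m_i\lambda_i$ is in the root lattice. Then $\mathfrak s^{\otimes e}\otimes\bigotimes_iW_i^{\otimes m_i}$ has a nonzero invariant for some $e\leqslant\frac32\sum_i(\dim W_i-1)$.
\end{lemma}

\begin{proof}
Each $W_i$ is a tensor product of modules over the simple ideals, and $(a-1)+(b-1)\leqslant ab-1$ for $a,b\geqslant1$. So we may assume that $\mathfrak s$ is simple.

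The Weyl group has an element $w$ without nonzero fixed vectors whose order $h$ is $r+1$ in type $A_r$ and at most $4$ in the other types. In type $A_r$, take a Coxeter element. In type $D_r$ with $r$ odd, take $(x_1,\dots,x_r)\mapsto(x_2,-x_1,-x_3,\dots,-x_r)$. In type $E_6$, take a Coxeter element of the subsystem $3A_2$. Otherwise, take $-1$.

Since $\sum_{j<h}w^j\lambda_i=0$, the module $W_i^{\otimes h}$ has a nonzero invariant by~\ref{L:PRV}. In particular, $h\lambda_i$ is in the root lattice. So we may assume that $m_i<h$ for all $i$. The module $V_\mu$ occurs in $\bigotimes W_i^{\otimes m_i}$ and $\mathfrak s$ is self-dual. Hence it suffices to find $V_\mu$ in $\mathfrak s^{\otimes e}$.

If $h\leqslant4$, take $e=\hgt\mu\leqslant3\sum\hgt\lambda_i$ and use~\ref{L:Kostant} and~\ref{L:dim}. If $\mathfrak s=\mathfrak{sl}_h$, write $\mu=(\mu_1\geqslant\dots\geqslant\mu_h)$ with integers $\mu_j$ of sum zero, and put $p=\frac12\sum|\mu_j|$. Then $V_\mu$ occurs in $(C^h\otimes (C^h)^*)^{\otimes p}=(C\oplus\mathfrak s)^{\otimes p}$. Moreover,
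\[
2\hgt\mu=\tfrac12\sum_{i,j}|\mu_i-\mu_j|\geqslant\tfrac12\sum_i|h\mu_i|=hp.
\]
So $p\leqslant\sum2\hgt\lambda_i\leqslant\sum(\dim W_i-1)$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $X$ and $Y$ be irreducible subvarieties of affine spaces. Let $\varphi(x,y)$ be a polynomial map of degree at most $1$ in $x$ and at most $e$ in $y$, where $e\geqslant1$. Then the closure of $\varphi(X\times Y)$ has degree at most $\bigl(e(\dim X+1)\bigr)^{\dim Y}\deg X\deg Y$.
\end{lemma}

\begin{proof}
Put $a=\dim X$ and $b=\dim Y$. Let $R_d(X)$ be the space of restrictions to $X$ of polynomials of degree at most $d$, so that $\dim R_d(X)\sim d^a\deg X/a!$. The graph $\Gamma$ of $\varphi$ over $X\times Y$ satisfies $R_d(\Gamma)\subset R_d(X)\otimes R_{ed}(Y)$. Hence $\deg\Gamma\leqslant\binom{a+b}{b}e^b\deg X\deg Y$. Now project, and use $\binom{a+b}b\leqslant(a+1)^b$.
\end{proof}

\subsection{Separating components of primitive groups}\label{sub:primitive}

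\begin{lemma}\label{lem:simple}
Let $R\subset\PGL_m$ have a normal subgroup $S$ with trivial centralizer in $R$. Assume that $S$ is a connected simple group of adjoint type or a finite nonabelian simple group. Then $\sigma(R)\leqslant450m$.
\end{lemma}

\begin{proof}
We distinguish three cases.

\step{Case (a): $S$ is connected.} Here $R^\circ=S$, and $R$ has at most five other components. Each of them contains a nontrivial diagram automorphism $\gamma$ of $\mathfrak s=\Lie S\subset\End C^m$. It sends some $x$ in the dominant chamber of a Cartan subalgebra to a different point of that chamber. So $I(\gamma\cdot x)\ne I(x)$ for some basic invariant polynomial $I$ of $\mathfrak s$. The degree of $I$ is at most the Coxeter number, which is at most $4\operatorname{rank}S<4m$. The function $g\mapsto I(g\cdot x)-I(\gamma\cdot x)$ extends to an element of $\mathcal F_{4m}$. It vanishes on $S\gamma$ but not at $1$. Taking the product, we get $\sigma(R)\leqslant20m$.

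\step{Case (b): $S=A_k$ with $k\geqslant9$.} Then $R$ is $A_k$ or $S_k$, and $k\leqslant m+2$ by~\cite[Proposition~5.3.7]{KL}. The faithful $R$-module $\End C^m$ has a faithful irreducible constituent. Liebeck, Shalev, and Tiep~\cite[Theorem~5]{LST} proved that the tensor powers of such a module with exponents at most $4k-4$ together contain all irreducible $R$-modules. So every function on $R$ extends to an element of $\mathcal F_{4k-4}$, and $\sigma(R)\leqslant4m+4$.

\step{Case (c): the other finite simple groups.} Let $\chi\in\mathcal F_1$ be the character of $\End C^m$. On the finite group $R$, it takes the value $m^2$ only at $1$. As in~\cite{Brauer}, the product of $\chi-v$ over its other values $v$ separates $\{1\}$ in $R$. So $\sigma(R)$ is less than the number $k(R)$ of conjugacy classes.

If $S$ is sporadic, the Tits group, or $A_k$ with $k\leqslant8$, then $k(R)\leqslant2\cdot194$ by~\cite{Atlas}. Otherwise $S$ is of Lie type. Let $r$ be the rank of the ambient algebraic group and $q$ the field parameter (for Suzuki and Ree groups, the field has order $q^2$). Fulman and Guralnick~\cite[Corollary~1.2]{FG} proved that $k(R)\leqslant100q^r$. The Landazuri--Seitz bounds for projective representations (\cite{LS}, \cite[Table~5.3.A]{KL}) give $m\geqslant\frac29q^r$, the extreme case being $\mathrm{PSU}_4(3)$ with $m=6$. So $k(R)\leqslant450m$.
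\end{proof}

A subgroup of $\GL(W)$ is \emph{primitive} if it is irreducible and does not permute the summands of any nontrivial direct sum decomposition of $W$. Let $P$ be primitive and contain the scalars, and let $\bar P$ be its image in $\PGL(W)$. By Clifford's theorem, each normal subgroup of $P$ spans a simple algebra. In particular, $Z(P^\circ)$ is the group of scalars. So $\bar P^\circ$ is a direct product of simple groups of adjoint type.

\begin{lemma}\label{lem:primitive}
For such a group, $\sigma(P)\leqslant451m$, where $m=\dim W$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=1$ is trivial.

\step{Case (a): $P$ normalizes a simple algebra $B$ with $C\cdot1\subsetneq B\subsetneq\End W$.} Then $W=W_1\otimes W_2$ with $m_i=\dim W_i\geqslant2$, and $\bar P\subset\PGL(W_1)\times\PGL(W_2)$. Both projections $\bar P_i$ are primitive. Put $M=\bar P\cap(\bar P_1^\circ\times\bar P_2^\circ)$. By induction, $\sigma(\bar P,M)\leqslant451(m_1+m_2)\leqslant451m$. The groups $\bar P_i^\circ$ have trivial center, so $Z(M)=1$. Lemma~\ref{lem:subdirect} gives $M=\bar P^\circ$.

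\smallskip
Assume now that Case (a) does not hold. Let $\bar N$ be a minimal nontrivial closed normal subgroup of $\bar P$. Its preimage $N\subset P$ spans $\End W$. The group $\bar N$ is connected or finite, so one of the following two cases holds.

\step{Case (b): $\bar N$ is finite abelian.} Choose a lift $\tilde a\in N$ of each $a\in\bar N$. The lifts are eigenvectors of $\bar N$ in $\End W$. Their characters are distinct, since only scalars commute with $N$. So they form a basis, and $|\bar N|=m^2$.

An element $g\in\bar P$ permutes the lines $C\tilde a$. The fixed lines are indexed by a subgroup of $\bar N$, and the eigenvalues of $g$ on them form a character of that subgroup. So the trace $\chi(g)$ of $g$ on $\End W$ is $0$ or a divisor of $m^2$, and it is $m^2$ only for $g=1$. There are at most $2m$ such numbers. The product of $\chi-v$ over the values $v\ne m^2$ gives $\sigma(P)\leqslant2m$.

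\step{Case (c): $\bar N=S_1\times\dots\times S_t$, with each $S_j$ simple as in Lemma~\ref{lem:simple}.} Let $N_j$ be the preimage of $S_j$. If an invertible matrix commutes with $N_j$ up to scalars, then these scalars define a character of the perfect group $S_j$, so the matrix commutes with $N_j$. Hence the spans $B_j$ of the groups $N_j$ commute with each other. They are semisimple algebras by Clifford's theorem, and they generate $\End W$. Therefore $W=\bigotimes W_j$ and $B_j=\End W_j$, with $m_j=\dim W_j\geqslant2$.

The group $\bar P$ permutes the traceless parts $B_j^0$ of these algebras, and their sum is direct. Choose $x_j\in B_j^0$ and a linear form $\xi_j$ that is nonzero at $x_j$ and zero on the other $B_i^0$. Then $\prod_j\xi_j(g\cdot x_j)\in\mathcal F_t$ separates in $\bar P$ the subgroup $P'$ that normalizes every $B_j$.

The image $R_j$ of $P'$ in $\PGL(W_j)$ has $S_j$ as a normal subgroup. Its centralizer is trivial, by the remark on scalars above. We have $P'\subset\prod R_j$ and $\prod R_j^\circ=\bar N^\circ\subset\bar P^\circ$. So Lemma~\ref{lem:simple} gives $\sigma(P)\leqslant t+450\sum m_j\leqslant451m$.
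\end{proof}

\subsection{Separating components of saturated groups}\label{sub:saturated}

\begin{proposition}\label{prop:separate}
If $L\subset\GL_n$ is saturated, then $\sigma(L)\leqslant454n$.
\end{proposition}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_k$, where $L$ permutes the nonzero subspaces $V_i$ and $k$ is as large as possible. Let $P_i\subset\GL(V_i)$ be the image of the stabilizer of $V_i$. It is reductive and contains the scalars. It is primitive, because a decomposition of $V_i$ permuted by $P_i$ could be carried along the orbit of $V_i$ to increase $k$. Put
\[
M=\{g\in L\mid gV_i=V_i\text{ and }g|_{V_i}\in P_i^\circ\text{ for all }i\}.
\]
Then $L^\circ\subset M\unlhd L$. It suffices to prove the following two claims.

\step{Claim 1: $\sigma(L,M)\leqslant452n$.} Let $p_i\in E$ be the projection onto $V_i$. The function $\prod_i\tr(p_igp_ig^{-1})\in\mathcal F_k$ separates in $L$ the subgroup that preserves every $V_i$. Multiply it by the functions given by Lemma~\ref{lem:primitive} for the groups $P_i$.

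\step{Claim 2: $\sigma(M)\leqslant2n$.} Let $D\cong(C^*)^k$ be the torus of operators that are scalar on each $V_i$. Put $A=M\cap D$ and $S=[L^\circ,L^\circ]$. Both $L^\circ$ and $M$ map onto each $P_i^\circ$, whose center is scalar. So $Z(L^\circ)\subset A=Z(M)$, and Lemma~\ref{lem:subdirect} gives
\[
M=L^\circ A=SA,\qquad Z(S)\subset A\cap L^\circ.
\]
In particular, $M/L^\circ$ is abelian, and the sum of its characters separates $L^\circ$ in $M$. It remains to extend each such character $\psi$ to an element of $\mathcal F_{2n}$.

Identify the characters of $D$ with $\mathbb Z^k$. The group $A'=M^{[2]}\cap D$ is the common kernel of a set $\Sigma$ of weights of $D$ on $E^{\otimes2}$. Each of these weights has coordinate sum zero and $\ell^1$-norm at most $4$. We have $A\subset A'$, and Lemma~\ref{lem:quadratic} gives $(A')^\circ\subset A\cap L^\circ$.

Extend $\psi|_A$ to a character $\mathbf m=(m_1,\dots,m_k)$ of $D$. It is trivial on $(A')^\circ$, so it is a rational combination of at most $k$ elements of $\Sigma$. Subtracting an integer combination does not change $\mathbf m|_A$. So we may assume that the coefficients lie in $[-\frac12,\frac12]$. Then
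\[
\sum m_i=0,\qquad p:=\tfrac12\sum|m_i|\leqslant k.
\]
Hence the $M$-module $X=\bigotimes V_i^{\otimes m_i}$, where negative powers are powers of the dual, embeds in $E^{\otimes p}$. The group $A$ acts on $X$ by $\psi$. So $Z(S)$ acts trivially, and the weights of $S$ on $X$ are in the root lattice.

Let $\mathfrak s=\Lie S$. Apply Lemma~\ref{lem:invariant} with exponents $|m_i|$, taking for $W_i$ an irreducible $S$-submodule of $V_i$ or $V_i^*$ according to the sign of $m_i$. We obtain a nonzero $S$-invariant vector in $\mathfrak s^{\otimes e}\otimes X\subset E^{\otimes(e+p)}$, with $e\leqslant\frac32(n-k)$. Since $A$ acts trivially on $\mathfrak s$, the group $M=SA$ acts on this vector by $\psi$. As $e+p\leqslant2n$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:components}
If $L\subset\GL_n$ is saturated, then $[L:L^\circ]\leqslant e^{O(n\log n)}$.
\end{corollary}

\begin{proof}
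Put $b=454n$. Translates of a separating function give $[L:L^\circ]$ linearly independent elements of $\mathcal F_b$. Elements of $\mathcal F_b$ have degree $b$ in the entries of $g$ and degree $b$ in those of $g^{-1}$. So $\dim\mathcal F_b\leqslant\binom{n^2+b}{b}^2$.
\end{proof}

\subsection{Degree bound for reductive groups}\label{sub:reductive}

\begin{lemma}\label{lem:SO}
For $m\geqslant2$,
\[
2^{m/2-1}(\pi/2)^{m(m-1)/2}\leqslant\deg\SO_m\leqslant2^{m-1}(\pi/2)^{m(m-1)/2}.
\]
If $m$ is even, then $\deg\Sp_m\leqslant2\deg\SO_m$.
\end{lemma}

\begin{proof}
Let $\Delta_m=\det\binom{a+b}{a}$, where $a$ and $b$ run over the nonnegative integers $m-2,m-4,\dots$. By~\cite{BBBKR}, $\deg\SO_m=2^{m-1}\Delta_m$ and $\deg\Sp_m=\Delta_{m+1}$.

The number $\Delta_m$ is the Gram determinant of the polynomials $x^a/a!$ for the weight $\frac12e^{-|x|}$ on $\mathbb R$. This weight lies between $1/(4\cosh x)$ and $1/(2\cosh x)$. The monic orthogonal polynomials for $1/\cosh x$ are rescaled Meixner--Pollaczek polynomials~\cite[\S9.7]{KLS}. The one of degree $a$ has the parity of $a$ and squared norm $\pi(\pi/2)^{2a}(a!)^2$. So the Gram determinant for $1/(2\cosh x)$ is
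\[
\prod_a(\pi/2)^{2a+1}=(\pi/2)^{m(m-1)/2}.
\]
Gram determinants are monotone in the quadratic form, and this gives both bounds.

For an odd polynomial $p$ and the weight $\frac12e^{-|x|}$, integration by parts gives
\[
\|p\|^2=\int_0^\infty p^2e^{-x}\,dx=2\int_0^\infty pp'e^{-x}\,dx\leqslant2\|p\|\|p'\|.
\]
For even $m$, differentiation maps the $m/2$ polynomials that define $\Delta_{m+1}$ to those that define $\Delta_m$. Hence $\Delta_{m+1}\leqslant2^m\Delta_m$.
\end{proof}

Call a simple factor of a connected reductive subgroup of $\GL_n$ \emph{large} if its rank $r$ exceeds $8\sqrt n$. A large factor is classical. By Weyl's dimension formula, its nontrivial irreducible modules other than the natural one and its dual have dimension at least $r^2/2>n$. Two large factors cannot act nontrivially on the same irreducible constituent of $V$, since its dimension would exceed $n$.

So if $S_1,\dots,S_t$ are the large factors, then $V=Y_0\oplus Y_1\oplus\dots\oplus Y_t$, where $S_j$ acts only on $Y_j$, and $Y_j$ is a sum of copies of the natural $S_j$-module and its dual. Let $m_j$ be the dimension of the natural module. Repeating a block does not change the degree, so each $S_j$ is of one of three kinds.
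\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item\label{S:form} $S_j$ is $\SO_{m_j}$ or $\Sp_{m_j}$, and has the degree of that matrix group. By B\'ezout's inequality, $\deg S_j\leqslant2^{m_j(m_j+1)/2}$.
\item\label{S:one} $S_j$ is $\SL_{m_j}$, only one of the two modules occurs, and $\deg S_j=m_j$.
\item\label{S:two} $S_j$ is $\SL_{m_j}$ and both modules occur. The equations $gh=1$ and $\det g=1$ give $\deg S_j\leqslant m_j2^{m_j^2}$.
\end{enumerate}

\begin{lemma}\label{lem:large}
If $L\subset\GL_n$ is saturated and $S_1,\dots,S_t$ are the large factors of $L^\circ$, then
\[
\deg L\leqslant e^{O(n^{3/2}\log n)}\prod_j\deg S_j.
\]
\end{lemma}

\begin{proof}
Diagonalize a maximal torus $T$ of $L^\circ$. By Lemma~\ref{lem:quadratic}, $T$ is the identity component of the group of diagonal matrices in $(L^\circ)^{[2]}$. So $T$ is a component of a variety defined by quadrics in $n$ variables, and $\deg T\leqslant2^n$.

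A simple group of rank $r$ has at most $4r^2$ roots. So the factors that are not large have at most $32n^{3/2}$ roots in total. Let $X_\alpha$ be their root vectors. The group $S=S_1\cdots S_t$ has degree $\prod\deg S_j$. The map
\[
(s,u,z)\mapsto s\,u\prod_\alpha\exp(z_\alpha X_\alpha),\qquad s\in S,\quad u\in T,\quad z_\alpha\in C,
\]
has surjective differential at $(1,1,0)$, so its image is dense in $L^\circ$. It is linear in $s$ and has degree at most $n^3$ in $(u,z)$. Apply Lemma~\ref{lem:image} and Corollary~\ref{cor:components}.
\end{proof}

\subsection{Bounds for the product with a unipotent group}\label{sub:product}
Let a reductive group $L\subset\GL(V)$ normalize a unipotent group $U=\exp\mathfrak u$. Take a composition series of $V$ under $LU$ and split it over $L$. As in~\cite{AMP}, this gives a decomposition $V=V_1\oplus\dots\oplus V_s$ in which $L$ is block diagonal and $U\subset1+\mathfrak n$. Here $\mathfrak n$ is the space of strictly block upper triangular matrices.

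\begin{lemma}\label{lem:LUeq}
If $L$ is bounded by $d$, then $LU$ is bounded by $\max(d,n)$.
\end{lemma}

\begin{proof}
Write an invertible block upper triangular matrix as $l+y$, with $l$ block diagonal and $y\in\mathfrak n$. It lies in $LU$ if and only if $l\in L$ and $\det(l)\log(1+l^{-1}y)\in\mathfrak u$. Each block of the logarithm is a linear combination of products
\[
l_{i_0}^{-1}y_{i_0i_1}\,l_{i_1}^{-1}y_{i_1i_2}\cdots l_{i_{p-1}}^{-1}y_{i_{p-1}i_p},\qquad i_0<i_1<\dots<i_p.
\]
No block of $l$ is inverted twice in such a product. So, after multiplication by $\det l=\prod\det l_i$, its entries are homogeneous polynomials of degree $n$.
\end{proof}

\begin{lemma}\label{lem:LUdeg}
We have $\deg(LU)\leqslant2^{\dim\mathfrak n}(n^3+n)^n\deg L$.
\end{lemma}

\begin{proof}
The group $LU$ has at most $[L:L^\circ]$ components, so we may assume that $L$ is connected. Let $\Phi\colon E\to\Lie L$ be an $L$-equivariant linear projection. Its restriction to $L$ is a generalized Cayley map, as in~\cite{KM}. This restriction is dominant, because its differential at $1$ is the identity. By equivariance, it maps each maximal torus $T$ into $\Lie T$.

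Let $q$ be the number of distinct weights of a maximal torus on $V$. There is a dense open set $L_0\subset L$ of semisimple elements $l$ such that both $l$ and $\Phi(l)$ have $q$ distinct eigenvalues. For $l\in L_0$, the operators $\Phi(l)$ and $l$ have the same eigenspaces, namely the weight spaces of a maximal torus containing $l$. Denote their eigenvalues on the $a$-th space by $\xi_a$ and $\eta_a$, respectively.

Identify $\tau\in C^s$ with the operator that acts by $\tau_i$ on $V_i$. Let $\Omega\subset L_0\times C^s$ be the open set on which $\xi_a+\tau_i\neq\xi_b+\tau_j$ for all $a\neq b$ and all $i,j$. It contains $L_0\times\{0\}$. Put $\varepsilon(z)=\sum_{j<n}z^j/j!$. For $(l,\tau)\in\Omega$, the Chinese remainder theorem gives a unique polynomial $f_{l,\tau}$ of degree less than $qs$ such that
\begin{equation}\label{eq:interp}
f_{l,\tau}(z)\equiv\eta_a\,\varepsilon(z-\xi_a)\quad\text{modulo }\prod_{i=1}^s(z-\xi_a-\tau_i),\qquad a=1,\dots,q.
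\end{equation}
Its coefficients are regular functions of $(\xi,\eta,\tau)$ and do not depend on the numbering of the eigenspaces. So they are regular functions on $\Omega$. Let
\[
\Gamma=\{(l,\tau,X,Y)\mid(l,\tau)\in\Omega,\ X\in\Phi(l)+\tau+\mathfrak n,\ Y=f_{l,\tau}(X)\}.
\]
Linear sections and projections do not increase degree, so it suffices to prove two claims.

\step{Claim 1: $\deg\Gamma\leqslant2^{\dim\mathfrak n}(n^3+n)^n\deg L$.} Consider
\[
\mathcal B=\{(l,\tau,X,Y)\mid(l,\tau)\in\Omega,\ X\in\Phi(l)+\tau+\mathfrak n,\ Y\in\varepsilon(\tau)l+\mathfrak n\}.
\]
Lemma~\ref{lem:image}, applied to $(l,\tau)\mapsto(l,\tau,\Phi(l)+\tau,\varepsilon(\tau)l)$, gives $\deg\mathcal B\leqslant(n^3+n)^n\deg L$. On $\mathcal B$ we have $XY-YX\in\mathfrak n$. So the subvariety $\mathcal C\subset\mathcal B$ on which $XY=YX$ is cut out by $\dim\mathfrak n$ quadrics, and $\deg\mathcal C\leqslant2^{\dim\mathfrak n}\deg\mathcal B$.

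By~\eqref{eq:interp}, the block diagonal part of $f_{l,\tau}(X)$ is $\varepsilon(\tau)l$. So $\Gamma$ is a closed irreducible subvariety of $\mathcal C$. If the $\tau_i$ are distinct, then the diagonal blocks of $X$ have pairwise disjoint spectra. In that case $\operatorname{ad}X$ is invertible on $\mathfrak n$, and only one $Y\in\varepsilon(\tau)l+\mathfrak n$ commutes with $X$. Thus $\Gamma$ contains a nonempty open subset of $\mathcal C$, so it is a component of $\mathcal C$.

\step{Claim 2: on the linear section $\tau=0$, $X-\Phi(l)\in\mathfrak u$ of $\Gamma$, the set of values of $Y$ is $L_0U$.} Fix $l\in L_0$ and a maximal torus $T$ of $L$ containing it. Use the Jordan decomposition and the conjugacy of maximal tori in the solvable group $TU$. They show that $\Phi(l)+\mathfrak u$ and $lU$ consist, respectively, of the elements
\[
u(\Phi(l)+x)u^{-1}\quad\text{and}\quad u\,l\exp(x)\,u^{-1},
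\]
where $u\in U$, and $x\in\mathfrak u$ preserves the eigenspaces of $l$. Since $x^s=0$, formula~\eqref{eq:interp} gives $f_{l,0}(\Phi(l)+x)=l\exp(x)$. So $f_{l,0}$ maps $\Phi(l)+\mathfrak u$ onto $lU$.
\end{proof}

\section{Proof of Theorem~\ref{thm:eq}}\label{sec:pf1}

\begin{proof}
Let $G=G_0\ltimes U$ be a Levi decomposition, and let $L=TG_0\subset G_0^{[2]}$ be the saturated group given by Lemma~\ref{lem:exist}. By Lemma~\ref{lem:closure}(c), $L$ preserves $\Lie U$, so it normalizes $U$. Hence
\[
H:=LU=TG
\]
is a toric envelope of $G$. Put $b=454n$ and $K=L^{[2b+4]}$. Since $2b+4\leqslant1000n$, Lemmas~\ref{lem:closure}(a) and~\ref{lem:LUeq} reduce the theorem to the equality $K=L$.

\step{Claim 1: $K^\circ=L^\circ$.} By Proposition~\ref{prop:separate}, some $f\in\mathcal F_b$ separates $L^\circ$ in $L$. Let $h\in\mathcal F_2$ vanish on $L^\circ$. Then $fh\in\mathcal F_{b+2}$ vanishes on $L$, and hence on $K$ by Lemma~\ref{lem:closure}(c). Since $K^\circ$ is irreducible and $f(1)\ne0$, the function $h$ vanishes on $K^\circ$. The group $(L^\circ)^{[2]}$ is defined by such functions $h$, so it contains $K^\circ$. Now apply Lemma~\ref{lem:quadratic}.

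\step{Claim 2: $K=L$.} The group $K$ is reductive and lies between $L$ and $L^{[2]}$, so it is saturated. By Proposition~\ref{prop:separate}, some $f_1\in\mathcal F_b$ separates $K^\circ$ in $K$. Suppose that $g\in K\setminus L$. By Claim~1, the coset $g^{-1}L$ does not meet $K^\circ$. So the function $x\mapsto f_1(g^{-1}x)$ lies in $\mathcal F_b$ and vanishes on $L$, but not at $g$. This contradicts Lemma~\ref{lem:closure}(c).
\end{proof}

\section{Proof of Theorem~\ref{thm:deg}}\label{sec:pf2}

\begin{proof}
Let $H=LU$ be as in Section~\ref{sec:pf1}. Take the decomposition $V=\bigoplus V_i$ from Section~\ref{sub:product}, and put $n_i=\dim V_i$. Let $S_1,\dots,S_t$ be the large factors of $L^\circ$.

Each $V_i$ is stable under $S_1\cdots S_t$. So the squares of the dimensions of the irreducible constituents of $V$ under this group add up to at most $\sum n_i^2$. The factor $S_j$ contributes at least $m_j^2$ to this sum, and at least $2m_j^2$ if it is of kind~\ref{S:two}. Lemma~\ref{lem:large} and the bounds in \ref{S:form}--\ref{S:two} give
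\[
\log_2\deg L\leqslant\tfrac12\sum n_i^2+O(n^{3/2}\log n).
\]
Since $\dim\mathfrak n+\frac12\sum n_i^2=n^2/2$, the theorem follows from Lemma~\ref{lem:LUdeg}.
\end{proof}

\section{Proof of Theorem~\ref{thm:red}}\label{sec:pf3}

\begin{proof}
By Section~\ref{sec:pf2}, there is a constant $c_1\geqslant1$ such that, for every $k$, saturated subgroups of $\GL_k$ have degree at most $e^{c_1k^2}$. Put $\theta=0.05/c_1$ and $\kappa=\log(\pi/2)=0.451\ldots$, where $\log$ is the natural logarithm. Let $L$ be a saturated toric envelope of $G$, given by Lemma~\ref{lem:exist}. We use $S_j$, $Y_j$, and $m_j$ as in Section~\ref{sub:reductive}.

\step{Case (a): every factor of kind~\ref{S:form} has $m_j\leqslant(1-\theta)n$.} Put $y_j=\dim Y_j$. For every $j$,
\[
\log\deg S_j\leqslant(1-\theta)\tfrac\kappa2\,ny_j+O(y_j).
\]
For kind~\ref{S:form} this follows from Lemma~\ref{lem:SO}, and for kind~\ref{S:one} it is clear. For kind~\ref{S:two}, use $m_j\leqslant y_j/2$ and $\frac14\log2<0.95\cdot\frac\kappa2$. Since $\sum y_j\leqslant n$, Lemma~\ref{lem:large} gives
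\[
\log\deg L\leqslant(1-\theta)\tfrac\kappa2n^2+o(n^2).
\]
By Lemma~\ref{lem:SO}, $\deg L\leqslant\deg\SO_n$ for large $n$.

\step{Case (b): some factor $S=S_j$ of kind~\ref{S:form} has $m=m_j>(1-\theta)n$.} Then $\dim Y_j=m$, and $S$ is the only such factor, so it is normal in $L$. By Lemma~\ref{lem:unip}, $S\subset G$. Put $k=n-m$. The decomposition $V=Y_j\oplus V^S$ gives $G\subset N\times\GL_k$, where $N$ is the normalizer of $S$ in $\GL_m$. By~\eqref{eq:cone} and Lemma~\ref{lem:SO}, $\deg N\leqslant\deg\SO_m$. If $k=0$, then $Z_nG$ is a toric envelope of finite index in $N$, and we are done.

Let $k\geqslant1$, and let $G'$ be the projection of $G$ to $\GL_k$. By Lemma~\ref{lem:exist}, $G'$ normalizes a torus $T'$ such that $H'=T'G'$ is saturated. Then $H=(Z_m\times T')G$ is a toric envelope of $G$. It contains $N^\circ=Z_mS$ and projects onto $H'$, so it has finite index in $N\times H'$. Hence
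\[
\deg H\leqslant e^{c_1k^2}\deg\SO_m.
\]
On the other hand, Lemma~\ref{lem:SO} and the inequalities $m>0.95n$ and $k<\theta n$ give
\[
\log\frac{\deg\SO_n}{\deg\SO_m}\geqslant\kappa km-\frac n2\log2\geqslant0.05kn\geqslant c_1k^2.
\]
So $\deg H\leqslant\deg\SO_n$.
\end{proof}

\end{document}
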